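# Quantifier elimination for matrix rings over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klep and Tressl proved quantifier elimination for matrix rings with trace and transposition over intersections of real closed fields. We determine exactly when it holds, for every field and every matrix size. We do the same for complex and quaternion matrices over formally real fields. Without transposition, we show that the characteristic polynomial of a block pencil gives quantifier elimination over every field, provided the usual $\lambda$-functions are added in positive characteristic. No definable expansion with quantifier elimination can have arity bounded independently of the matrix size.

## 1. Introduction

Throughout, $F$ is a field and $\tilde F$ is an expansion of $F$ with quantifier elimination (QE) in a language $\mathcal L$. Every field has such an expansion. As in [KT], $M_n(\tilde F)$ is the ring $M_n(F)$ with the extra symbols of $\mathcal L$ interpreted on the scalar matrices. On other arguments, the extra relations are false and the extra functions are $0$. "Definable" means without parameters.

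### Known results

The main theorem of Klep and Tressl [KT, 2.2.4–2.2.6] assumes that $F$ is formally real and Pythagorean (sums of squares are squares). It says that $(M_n(\tilde F),\operatorname{tr},{}^t)$ has QE if and only if $F$ has the *Specht property*: traces of words classify tuples up to orthogonal similarity. They verify this property for intersections of real closed fields, but do not determine which fields have it.

Over real closed fields, Illmer and Netzer [IN] gave a constructive proof, Astier [As] covered real, complex and quaternion matrices, and Illmer [Il] treated quaternions, octonions and other algebras.

Klep and Tressl also ask for a natural definable expansion of the ring $M_n(\mathbb C)$ with QE [KT, §2.4]. Similarity classes of tuples are separated by ranks of linear pencils [DKMV]. Constructible separating invariants come from Kadish's algorithm [Ka] and from Bongartz and Friedland [BF], who use minors of a matrix involving a whole auxiliary tuple of generic matrices. Naming such constructible invariants gives QE.

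### New results

Let $F^{\rm tr}$ be the intersection of all real closed fields between $F$ and its algebraic closure $\bar F$. If there are none, put $F^{\rm tr}=\bar F$. A finite extension of $F$ inside $F^{\rm tr}$ is called *totally real*. Consider the condition

$(P_n)$  *Every totally real extension of $F$ of degree at most $n$, including $F$ itself, is Pythagorean.*

Our main theorem removes all hypotheses on $F$ and replaces the Specht property by this arithmetic condition.

**Theorem 1.** Let $F$ be any field and let $\mathcal M=(M_n(\tilde F),\operatorname{tr},{}^t)$.

(a) For $n\ge3$, $\mathcal M$ has QE if and only if $F$ is formally real and satisfies $(P_n)$.

(b) For $n=2$, $\mathcal M$ has QE if and only if one of the following holds:
- $-1$ is not a square in $F$;
- $F=\mathbb F_2$;
- $F$ is finite of odd order and each of its elements is the value of a closed $\mathcal L$-term.

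For example, $M_2(\mathbb Q_3)$ has QE in Macintyre's language with trace and transposition. The next result shows that Theorem 1 gives new fields for every $n\ge2$.

**Theorem 2.** For formally real fields the following hold.

(a) $(P_1)\Leftrightarrow(P_2)$ and $(P_3)\Leftrightarrow(P_4)$. For $n=3$ and for each $n\ge5$, some subfield of $\mathbb Q^{\rm tr}$ satisfies $(P_{n-1})$ but not $(P_n)$.

(b) $(P_n)$ holds for all $n$ if and only if every totally real extension has odd degree. Some such fields are not intersections of real closed fields.

Thus the sizes $n$ for which QE holds form an initial segment of the positive integers. Its length can be any of $1,2,4,5,6,\dots,\infty$, but never $3$.

**Theorem 3.** Let $F$ be formally real, and let $\mathbb H=(-1,-1)_F$. Equip the following algebras with $\mathcal L$ on $F\cdot I$, the reduced trace, and conjugate transposition.

(a) $M_n(F(i))$ has QE if and only if $n\le2$ or, in every totally real extension of degree at most $n$, each sum of squares is a sum of two squares.

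(b) $M_n(\mathbb H)$ has QE if and only if $n=1$ or $(P_n)$ holds.

We now drop the transposition. For a matrix $\Pi$ over $F[z]$ of rank $\rho$ over $F(z)$, let $\chi(\Pi)$ be the monic gcd of its $\rho\times\rho$ minors, with $\chi(0)=1$. For $P,Q\in M_m(M_n(F))$, let $\chi_{m,i}(P,Q)$ be the coefficient of $z^i$ in $\chi(zQ-P)$. This is a scalar-valued function of $2m^2$ matrices. For $m=1$ and $Q=I$ we recover the ordinary characteristic polynomial.

In characteristic $p>0$ we also use the standard $\lambda$-functions on $F$. If $a_1,\dots,a_r$ are linearly independent over $F^p$ and $a_0=\sum c_i^pa_i$, then $\lambda_{r,i}(a_0,\dots,a_r)=c_i$. Otherwise the value is $0$.

All these functions are definable in the ring $M_n(F)$, by quantifying over matrix units.

**Theorem 4.** For each $n$ and each characteristic $p\ge0$ there is an $m$ with the following property. Let $F$ be any field of characteristic $p$. Let $\mathcal K$ be $M_n(\tilde F)$ expanded by $\chi_{m,0},\dots,\chi_{m,mn}$ and, if $p>0$, by the $\lambda_{r,i}$ with $r\le m$.

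(a) $\mathcal K$ has QE.

(b) For $n\ge3$, $(\mathcal K,{}^t)$ has QE if and only if $p\ne2$ and $(P_n)$ holds. If this condition fails, no definable expansion of $M_n(\tilde F)$ has QE after transposition is added.

Both $\mathcal K$ and $(\mathcal K,{}^t)$ therefore have QE when $F=\mathbb C$. Compared with [Ka, BF], the new point is that iterating a single classical invariant of *one-variable* pencils suffices. We obtain $m$ by compactness and give no explicit upper bound. It must grow with $n$:

**Theorem 5.** Let $r\ge1$ and $n\ge(r+1)(r+2)$. Over any field, no expansion of $M_n(\tilde F)$ by definable functions and relations of arity at most $r$ has QE.

## 2. Two general lemmas

In this section $(A,*)$ is $(M_n(F),{}^t)$ or one of the algebras of Theorem 3. Let $Z$ be its centre and $\tilde A$ the associated $\mathcal L$-structure. We write $X\sim Y$ if the tuples $X,Y$ are simultaneously conjugate under $A^\times$.

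A function or relation is *equivariant* if all inner automorphisms preserve it. The reduced trace is equivariant, and so is everything definable in $\tilde A$. A *similitude* is an element $u$ with $u^*u\in F^\times$. Conjugation by a similitude commutes with $*$.

The first lemma is the transfer argument of [IN].

**Lemma 6.** Let $\mathcal M$ expand $\tilde A$ by functions that are definable in $\tilde F$ in standard coordinates. Suppose that for each $d$ there is a finite tuple $\tau$ of $F$-valued terms such that each fibre of $\tau$ on $A^d$ lies in one $\operatorname{Aut}(\mathcal M)$-orbit. Then $\mathcal M$ has QE.

*Proof.* Let $S\subseteq A^d$ be definable. Then $\tau(S)$ is definable in $\tilde F$, say by the quantifier-free formula $\psi$. Since $S$ is a union of fibres of $\tau$, it is defined by $\psi(\tau(x))$. ∎

Call $A$ *polar* if for every $g\in A^\times$ the element $h=g^*g$ can be written as
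$$h=\mu\,s^*s,\qquad \mu\in F^\times,\quad s\in Z[h].$$
In that case $u=gs^{-1}$ is a similitude with $u^*u=\mu$. In particular, $\mu$ is a sum of squares in $F$.

**Lemma 7.**

(a) If $A$ is polar and $(X,X^*)\sim(Y,Y^*)$, then a similitude conjugates $X$ to $Y$.

(b) If some expansion of $(\tilde A,*)$ by equivariant functions and relations has QE, then $A$ is polar.

*Proof.* (a) Suppose $gXg^{-1}=Y$ and $gX^*g^{-1}=Y^*$. Applying $*$ to the second equation shows that $h=g^*g$ commutes with $X$. Hence so does $s$, and $gs^{-1}$ is the required similitude.

(b) Let $h=g^*g$ and let $C$ be its centralizer. It contains $Z$ and is closed under $*$. As the fixed set of conjugation by $h$, it is closed under all equivariant functions. So $C$ is a substructure. For $x\in C$,
$$(gxg^{-1})^*=gh^{-1}x^*hg^{-1}=gx^*g^{-1}.$$
Thus conjugation by $g$ is an embedding of this substructure, and it fixes $Z$. Let $X$ be a $Z$-basis of $C$. By QE, $X$ and $gXg^{-1}$ satisfy the same formulas with parameters in $Z$.

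Fix a $Z$-basis $(e_i)$ of $A$. The following is such a formula in $x$: "there is a basis $(e_i')$ over the centre in which $e_i'e_j'$, $(e_i')^*$ and $x_a$ have the same coordinates as $e_ie_j$, $e_i^*$ and $X_a$ have in $(e_i)$." It holds for $X$, hence for $gXg^{-1}$. So some $Z$-algebra automorphism commuting with $*$ sends $X$ to $gXg^{-1}$.

By Skolem–Noether, this automorphism is conjugation by some $u$. Since it commutes with $*$, the element $u^*u$ is central and symmetric, so it lies in $F^\times$. The element $s=u^{-1}g$ centralizes $C$. The double centralizer of $h$ is $Z[h]$, by the classical matrix statement applied over a splitting field. Hence $s\in Z[h]$ and $h=(u^*u)s^*s$. ∎

## 3. Proof of Theorem 1

Suppose $\operatorname{char}F\neq2$ and $F\subseteq L\subseteq F^{\rm tr}$. The real closed fields between $L$ and $\bar F$ are exactly those between $F$ and $\bar F$. So $L^{\rm tr}=F^{\rm tr}$. By Artin's theorem, the sums of squares in $L$ are the elements that are nonnegative in every ordering, also when there is no ordering. Hence for $a\in L$,
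$$a\text{ is a sum of squares in }L\iff\sqrt a\in F^{\rm tr}.\tag{1}$$

**Proposition 8.** $M_2(F)$ is polar if and only if $\operatorname{char}F\ne2$ or $F=\mathbb F_2$. For $n\ge3$, $M_n(F)$ is polar if and only if $\operatorname{char}F\ne2$ and $(P_n)$ holds.

*Proof.* Here the polar condition reads $h=\mu s^2$ with $s\in F[h]$.

*Characteristic 2.* The condition forces $h\in F[h^2]$. It therefore fails if $h^2$ is scalar and $h$ is not.

For $n\geq3$, let $g$ be the direct sum of $I_{n-3}$ and the matrix with columns $(1,1,0)$, $(0,1,1)$, $(1,1,1)$. Then $g^tg$ is the permutation matrix of a transposition, so the condition fails.

For $n=2$ and $a\in F\setminus\{0,1\}$, it fails for
$$g=\begin{pmatrix}1&a\\0&1+a\end{pmatrix},\qquad h=\begin{pmatrix}1&a\\a&1\end{pmatrix}.$$
In $M_2(\mathbb F_2)$, the possible $h$ are $I$, $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. Each satisfies $h=(h^2)^2$.

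From now on, $\operatorname{char}F\ne2$.

*Size two.* Put $\delta=\det g\neq0$. Cayley–Hamilton gives $(h\pm\delta)^2=(\operatorname{tr}h\pm2\delta)h$. At least one of the two scalars is nonzero, so $M_2(F)$ is polar.

*$(P_n)$ implies polar.* Let $\alpha\in\bar F$ be an eigenvalue of $h$. Over each real closed field $R$ between $F$ and $\bar F$, the matrix $h$ is positive definite. So $\alpha$ is a positive element of $R$, and therefore $\sqrt\alpha\in F^{\rm tr}$. By (1) and $(P_n)$, $\alpha$ is a square in $F(\alpha)$.

Thus $h$ is a nonzero square in every residue field of the Artinian ring $F[h]$. By Hensel's lemma it is a square in $F[h]$.

*Polar implies Pythagorean when $n\geq3$.* Let $c=a^2+b^2\ne0$ and $g=\left(\begin{smallmatrix}a&-b\\b&a\end{smallmatrix}\right)\oplus I_{n-2}$. Then $h=\operatorname{diag}(c,c,1,\dots,1)$. Comparing the first and last diagonal entries of $h=\mu s^2$ shows that $c$ is a square.

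*Polar and Pythagorean imply $(P_n)$, for any $n$.* We use the classical trace-form construction of symmetric matrices (cf. [Kr]). Let $L$ be totally real of degree $e\le n$, and let $a\in L^\times$ be a sum of squares. Put
$$B=L\times F^{n-e},\qquad b=(a,1,\dots,1)\in B.$$
If $F$ is formally real, let $\varphi:B\to F$ be the trace. Otherwise let $\varphi$ be any linear form that is nonzero on each field factor.

The bilinear forms $\varphi(xy)$ and $\varphi(bxy)$ are nondegenerate. They are positive definite at every ordering of $F$, since $B\otimes R\cong R^n$ for each real closure $R$. Their diagonalizations therefore consist of sums of squares, hence of squares. So both forms have orthonormal bases.

In an orthonormal basis of the first form, $B$ acts on itself by symmetric matrices, and $b$ is the Gram matrix of the second form. Thus $b=g^tg$ for some invertible $g$. We obtain $b=\mu s^2$ with $s\in B$. The scalar $\mu$ is a sum of squares in $F$, hence a square. So $a$ is a square in $L$. ∎

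**Lemma 9.** Suppose $\sum_{i=1}^nx_i^2$ is anisotropic over $F$ and the characteristic is $0$ or greater than $n$. For each $d$, finitely many traces of words in $X,X^t$ determine $(X,X^t)$ up to $\sim$, for $X\in M_n(F)^d$.

*Proof.* Orthogonal complements show that $F^n$ is semisimple under $(X,X^t)$. By Newton's identities, the traces of all words determine the characteristic polynomial of every noncommutative polynomial in $X,X^t$. By the Brauer–Nesbitt theorem, these characteristic polynomials determine a finite-dimensional semisimple module up to isomorphism.

Finitely many words suffice, by Hilbert's basis theorem applied to the polynomials $\operatorname{tr}w(X,X^t)-\operatorname{tr}w(Y,Y^t)$. ∎

**Lemma 10.** Suppose $n\ge2$, $\operatorname{char}F\ne2$, $-1$ is a square in $F$, and $(M_n(\tilde F),\operatorname{tr},{}^t)$ has QE. Then $F$ is finite and equals the ring $F_0$ of values of closed $\mathcal L$-terms.

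*Proof.* Put $v=(1,\sqrt{-1},0,\dots,0)^t$ and $N=vv^t$. Then $N\neq0$, $N^t=N$, $N^2=0$ and $\operatorname{tr}N=0$. For each $F_0$-submodule $E\subseteq F$, the set $F_0I+EN$ is a substructure. Any $F_0$-module isomorphism between two such submodules induces an isomorphism of the substructures.

If $F$ is infinite, pass to an elementary extension containing an element $c$ transcendental over $F_0$. The triples $(N,cN,c^2N)$ and $(N,cN,c^3N)$ have the same quantifier-free type. Only the first satisfies "there is a central $y$ with $x_2=yx_1$ and $x_3=yx_2$". This contradicts QE.

So $F$ is finite, and $F_0$ is a subfield with $q\ge3$ elements. Suppose $e=[F:F_0]\ge2$. All pairs $(N,cN)$ with $c\notin F_0$ have the same quantifier-free type. By QE, all these $c$ have the same minimal polynomial over $F_0$. This gives $q^e-q\le e$, which is false. ∎

**Proof of Theorem 1.** Suppose $\mathcal M$ has QE. By Lemma 7(b), $M_n(F)$ is polar. For $n=2$, Proposition 8 and Lemma 10 give the stated alternatives.

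For $n\ge3$, we get $\operatorname{char}F\neq2$ and $(P_n)$. If $F$ were not formally real, every element would be a sum of squares, hence a square. Then $F$ would be infinite, contradicting Lemma 10.

Conversely, suppose that $F$ is formally real with $(P_n)$, or that $n=2$ and $-1$ is not a square. Then $M_n(F)$ is polar and Lemma 9 applies. Lemmas 7(a) and 6 give QE.

It remains to treat the finite fields in (b). A finite structure has QE if tuples with the same quantifier-free type lie in the same orbit. Since every scalar is named, such tuples $X,Y$ generate $F$-subalgebras that are isomorphic by a map sending $(X,X^t)$ to $(Y,Y^t)$.

A unital subalgebra of $M_2(F)$ is $F$, a two-dimensional algebra $F[x]$, a conjugate of the upper triangular algebra, or $M_2(F)$. Each of these has exactly one faithful two-dimensional module up to isomorphism. Hence $(X,X^t)\sim(Y,Y^t)$. Proposition 8 and Lemma 7(a) supply the required automorphism. ∎

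## 4. Proof of Theorem 2

Let $F$ be formally real. The extension $F^{\rm tr}/F$ is Galois; let $G$ be its group. By (1), a totally real extension is Pythagorean exactly when it has no quadratic extension inside $F^{\rm tr}$. Thus $(P_n)$ says:

> No open subgroup of $G$ of index at most $n$ has an open subgroup of index $2$.

(a) The equivalence $(P_1)\Leftrightarrow(P_2)$ is now immediate.

Assume $(P_3)$. An open subgroup of index $4$ would give a quotient of $G$ that is a transitive subgroup of $S_4$ with no subgroup of index $2$. This quotient must be $A_4$. But the Klein subgroup of $A_4$ has index $3$ and has a subgroup of index $2$. So there is no open subgroup of index $4$, and $(P_4)$ follows.

For the examples, recall that every symmetric group is the Galois group of a totally real number field. Indeed, weak approximation combines the usual factorization conditions at three primes with the condition that all roots are real. Hence every finite group is a quotient of a closed subgroup of $\operatorname{Gal}(\mathbb Q^{\rm tr}/\mathbb Q)$. The fixed field of a closed subgroup $H$ has $G=H$.

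Let $n=3$ or $n\ge5$, so that $A_n$ is simple. Let $E\subset\mathbb F_2^n$ consist of the vectors with coordinate sum zero, and put $\Gamma=E\rtimes A_n$.

Any homomorphism $\Gamma\to S_{n-1}$ kills $A_n$, since $|A_n|>(n-1)!$. It also kills $E$, because the commutator of $e_i+e_j$ with the cycle $(i\,j\,k)$ is $e_i+e_k$. So $\Gamma$ has no proper subgroup of index less than $n$. On the other hand, $E\rtimes A_{n-1}$ has index $n$ and maps onto $\mathbb F_2$ by the last coordinate.

Take a closed subgroup with a continuous surjection $\pi$ onto $\Gamma$. By Zorn's lemma and compactness, it contains a minimal closed subgroup $H$ with $\pi(H)=\Gamma$. Every proper open subgroup of $H$ has proper image in $\Gamma$, hence index at least $n$. So the fixed field of $H$ satisfies $(P_{n-1})$. The preimage of $E\rtimes A_{n-1}$ in $H$ shows that it fails $(P_n)$.

(b) By Cauchy's theorem, all the $(P_n)$ hold exactly when all finite quotients of $G$ have odd order. This is the first assertion.

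If $F$ is an intersection of real closed fields, then $G=1$, because the relative algebraic closure of $F$ in a real closed field is real closed. A Sylow pro-$3$ subgroup of $\operatorname{Gal}(\mathbb Q^{\rm tr}/\mathbb Q)$ is nontrivial, so its fixed field is the required example. ∎

## 5. Proof of Theorem 3

*QE holds if and only if $A$ is polar.* Necessity is Lemma 7(b). Suppose $A$ is polar.

For $A=M_n(F(i))$, the proof of Lemma 9 gives finitely many traces $t_j$ that determine $(X,X^*)$ up to $\sim$. The $F$-valued terms
$$t_j+t_j^*,\qquad (t_j-t_j^*)(t_l-t_l^*)$$
determine $(t_j)$ up to simultaneous complex conjugation (cf. [IN]). Entrywise conjugation is an automorphism of the structure, so Lemmas 7(a) and 6 apply.

For $A=M_n(\mathbb H)$, use the standard $*$-embedding into $A\otimes F(i)=M_{2n}(F(i))$. Finitely many reduced traces determine $(X,X^*)$ up to conjugacy in this larger algebra. If they agree for $X$ and $Y$, the reduced norm is a nonzero polynomial on the $F$-space of elements of $A$ intertwining $(X,X^*)$ with $(Y,Y^*)$. Since $F$ is infinite, some intertwiner is invertible. The same two lemmas apply.

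*The stated conditions imply polar.* Let $h=g^*g$. By the spectral theorem over each real closure of $F$, the minimal polynomial of $h$ has degree at most $n$ and has simple positive roots there. So $F[h]$ is a product of totally real fields of degree at most $n$, and $h$ is a sum of squares in each of them.

The elements $s^*s$ with $s\in Z[h]$ are the sums of two squares of $F[h]$ in case (a), and the squares of $F[h]$ in case (b). Hence the arithmetic conditions suffice.

For $n=1$ we have $h\in F$. For $M_2(F(i))$, put $\delta=\det g$. Then
$$(h\pm\delta)^*(h\pm\delta)=\bigl(\operatorname{tr}h\pm(\delta+\bar\delta)\bigr)h,$$
and one of the two scalars is nonzero because $\operatorname{tr}h\ne0$.

*Polar implies the condition in (b).* Let $n\geq2$. Taking $g=\operatorname{diag}(a+bi,1,\dots,1)$ shows that $F$ is Pythagorean. Taking $g\in GL_n(F)$ shows that $M_n(F)$ is polar. The last step of Proposition 8 gives $(P_n)$.

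*Polar implies the condition in (a).* Let $n\ge3$. Take $g=\left(\begin{smallmatrix}a&-\bar b\\b&\bar a\end{smallmatrix}\right)\oplus I_{n-2}$ with $a,b\in F(i)$. Then $h=\operatorname{diag}(c,c,1,\dots,1)$, where $c$ is an arbitrary nonzero sum of four squares. The polar condition makes $c$ a norm from $F(i)$. By induction, every sum of squares in $F$ is such a norm.

Now take $L,a,B,b,\varphi$ as in the last step of Proposition 8. The hermitian forms $\varphi(\bar xy)$ and $\varphi(b\bar xy)$ on $B\otimes F(i)$ have orthonormal bases, since their diagonal entries are norms. As before, $b=g^*g$ for some $g$. Hence $b=\mu\bar ss$ with $s\in B\otimes F(i)$, and $\mu$ is a norm. So $a$ is a sum of two squares in $L$. ∎

## 6. Proof of Theorem 4

We use three elementary properties of $\chi$.

- It is unchanged by field extension and by adding zero rows or columns.
- Its roots are the points where the rank of $\Pi$ drops.
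- By the Smith normal form, it is the characteristic polynomial of $z$ on the torsion submodule of $\operatorname{coker}\Pi$.

A *pencil over $k$* will mean a matrix $\Pi=zQ-P$, where $P,Q$ are matrices over the free algebra $k\langle x_1,\dots,x_d\rangle$.

The next lemma is the main step. It uses positive primitive subspaces, as in the model theory of modules [Pr]. The subspace $U$ below plays the role of a projective cover, as in Gabber's argument in [De, §2]. A related use of abelian categories for descent appears in [Me].

**Lemma 11.** Let $k\subseteq\Omega$ be algebraically closed fields and let $X,Y\in M_n(\Omega)^d$. Suppose that

1. for every pencil $\Pi$ over $k$, all roots of $\chi(\Pi(X))$ lie in $k$;
2. $\operatorname{rk}P(X)=\operatorname{rk}P(Y)$ for every matrix $P$ over $k\langle x\rangle$.

Then $X\sim Y$.

*Proof.* Put $V=\Omega^n$. Call an $\Omega$-subspace of $V^r$ *pp* if it has the form
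$$\{v\in V^r:\ \exists u\in V^s\ \ P(X)(v,u)=0\}\tag{2}$$
with $P$ a matrix over $k\langle x\rangle$. These subspaces are closed under products, intersections, sums and coordinate projections.

A *section* is a quotient $W/W'$ of pp subspaces. A *morphism* of sections is an $\Omega$-linear map whose graph, pulled back to the numerators, is pp. Composites, $k$-linear combinations and inverses of bijective morphisms are again morphisms. Images and preimages of pp subspaces under morphisms are pp. Each of these assertions follows by writing down the definition with conjunctions and existential quantifiers.

A nonzero section $W/W'$ is *simple* if no pp subspace lies strictly between $W'$ and $W$. A nonzero morphism between simple sections is an isomorphism.

*Step 1: every endomorphism $f$ of a simple section $W/W'$ is a scalar in $k$.*

Write the pulled-back graph of $f$ as $\{(v,w):\exists u\ P(X)(v,w,u)=0\}$. The system
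$$P(X)(v,w,u)=0,\qquad zv-w=0$$
is given by a pencil over $k$. At $z=\alpha\in\Omega$, its solution space has dimension
$$\dim\{u:P(X)(0,0,u)=0\}+\dim W'+\dim\ker(f-\alpha).$$
So the rank drops at any eigenvalue $\alpha$ of $f$, and $\alpha\in k$ by hypothesis 1. Then $f-\alpha$ is a morphism that is not injective, so it is zero.

*Step 2: a normal form for $X$.*

Choose a maximal chain $0=V_0\subsetneq\dots\subsetneq V_\ell=V$ of pp subspaces. The sections $S_j=V_j/V_{j-1}$ are simple. Partition the indices according to the isomorphism class of $S_j$.

Fix one class $J$, a representative section $S$, and isomorphisms $\iota_j:S\to S_j$ for $j\in J$. The subspace
$$W=\Bigl\{(v_j)\in\prod_{j\in J}V_j:\ \iota_j^{-1}(v_j+V_{j-1})\text{ is independent of }j\Bigr\}$$
is pp, and the common value defines a surjective morphism $q:W\to S$.

Choose a pp subspace $U\subseteq W$ of least dimension with $q(U)=S$, and put $U_0=U\cap\ker q$. By minimality of $U$ and simplicity of $S$, every proper pp subspace of $U$ lies in $U_0$. The coordinate projections $\pi_j:U\to V$ satisfy, for $j\in J$,
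$$\pi_j(U)\subseteq V_j,\qquad \pi_j^{-1}(V_{j-1})=U_0,\qquad \dim U/U_0=\dim V_j/V_{j-1}.\tag{3}$$

Let $f:U\to S_i$ be a nonzero morphism, for any $i$. It is surjective, and $\ker f\subseteq U_0$. We cannot have $f(U_0)=S_i$, since that would give $U=U_0+\ker f=U_0$. Hence $\ker f=U_0$, and $f$ induces an isomorphism $S\cong S_i$. So $i\in J$, and by Step 1, $f=c\,\iota_iq$ for some $c\in k$. In other words, $f$ is the reduction of $c\pi_i$ modulo $V_{i-1}$.

By induction on $i$, every morphism $U\to V_i$ is therefore a $k$-linear combination of the $\pi_j$. Applying this to $X_a\pi_j:U\to V_\ell$ gives
$$X_a\pi_j=\sum_{i\in J}c_{aij}\,\pi_i\quad\text{on }U,\qquad c_{aij}\in k.\tag{4}$$

Choose $u_1,\dots,u_e\in U$ giving a basis of $U/U_0$. By (3), the vectors $\pi_j(u_1),\dots,\pi_j(u_e)$ give a basis of $V_j/V_{j-1}$. Doing this for every class $J$ produces a basis of $V$. By (4), the matrices of the $X_a$ in this basis depend only on the constants $c_{aij}$ and the dimensions $e$.

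*Step 3: $Y$ has the same normal form.*

The dimension of (2) is $\dim\ker P(X)-\dim\ker P'(X)$, where $P'$ consists of the columns of $P$ belonging to $u$. By hypothesis 2, it is unchanged when $X$ is replaced by $Y$. Inclusions between pp subspaces are also preserved, since $W\subseteq W'$ is equivalent to $\dim W=\dim(W\cap W')$.

The chain $(V_j)$ and the statements (3) and (4) are expressed by dimensions and inclusions of pp subspaces. They therefore hold for the subspaces defined by the same formulas with $Y$ in place of $X$. So $Y$ has the same matrices in a suitable basis. ∎

**Lemma 12.** Let $K/k$ be a separable field extension, not necessarily algebraic, and let $X,Y\in M_n(K)^d$. If $\chi(\Pi(X))=\chi(\Pi(Y))\in k[z]$ for every pencil $\Pi$ over $k$, then $X\sim Y$ over $K$.

*Proof.* We verify the hypotheses of Lemma 11 for $\bar k\subseteq\Omega=\bar K$.

Let $\Pi$ be a pencil over a finite extension $k'\subseteq\bar k$ of $k$. Replace each coefficient by its matrix in the regular representation of $k'/k$. This gives a pencil $\Pi^\flat$ over $k$. The matrix $\Pi^\flat(X)$ represents, over $K[z]$, the map obtained by evaluating $\Pi$ at $X$ over $(k'\otimes_kK)[z]$.

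By separability, $k'\otimes_kK$ is a product of finite field extensions $K_i$ of $K$. The torsion of the cokernel decomposes accordingly. The characteristic polynomial over $K$ of a $K_i$-linear operator is the norm of its characteristic polynomial over $K_i$. Hence
$$\chi(\Pi^\flat(X))=\prod_{\sigma}\chi(\Pi^\sigma(X))^{e_\sigma}.\tag{5}$$
Here $\sigma$ ranges over the $k$-embeddings $k'\to\Omega$, and $e_\sigma\ge1$ is the inseparable degree of the corresponding $K_i/K$. The same formula holds for $Y$.

The left side of (5) lies in $k[z]$. So all roots of $\chi(\Pi(X))$ lie in $\bar k$, which is hypothesis 1.

For hypothesis 2, let $P$ be a matrix over $k'\langle x\rangle$. Let $\theta$ generate the maximal separable subextension of $k'/k$, so that the elements $\sigma\theta$ are distinct. For $\Pi=(z-\theta)P$, the right side of (5) is
$$\prod_\sigma(z-\sigma\theta)^{e_\sigma\operatorname{rk}P^\sigma(X)}.$$
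Comparing the multiplicity of $\theta$ for $X$ and $Y$ gives $\operatorname{rk}P(X)=\operatorname{rk}P(Y)$.

Thus $X\sim Y$ over $\Omega$. By the Noether–Deuring theorem, conjugacy over an extension field implies conjugacy over $K$. ∎

**Proof of Theorem 4.** At first allow all the symbols $\chi_{m,i}$ and, if $p>0$, all the $\lambda_{r,i}$. Let $\mathcal T$ be the set of terms in $x_1,\dots,x_d$ that are built by ring operations and $\lambda$-functions from $0$, $1$, and terms whose outermost symbol is some $\chi_{m,i}$. These terms are scalar-valued.

Let $K$ be any field of characteristic $p$. We claim that if $X,Y\in M_n(K)^d$ give the same value to every term in $\mathcal T$, then $X\sim Y$.

The set $k$ of these values is a subring of $K$. For $0\ne c\in k$ we have $\chi(zcI-I)=(z-c^{-1})^n$. So $c^{-n}\in k$, and $k$ is a field.

If $p>0$, then $k$ is closed under the $\lambda$-functions. A minimal $K^p$-linear dependence among elements of $k$ can therefore be written with coefficients in $k^p$. By Mac Lane's criterion, $K/k$ is separable.

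The coefficients of a pencil $\Pi$ over $k$ are values of terms in $\mathcal T$. So corresponding coefficients of $\chi(\Pi(X))$ and $\chi(\Pi(Y))$ are the values at $X$ and $Y$ of a single term in $\mathcal T$. Lemma 12 proves the claim.

Take $d=n^2$. Both $\tau(X)=\tau(Y)$ and $X\sim Y$ are first-order conditions on the entries, uniformly in $K$. By compactness for the theory of fields of characteristic $p$, a finite subset $\mathcal T_0\subset\mathcal T$ already separates conjugacy classes over all these fields. Choose $m$ bounding the sizes of all symbols in $\mathcal T_0$. Padding with zeros expresses each smaller $\chi_{m',i}$ through $\chi_{m,i}$.

Now let $d$ be arbitrary. The spaces $\{g:gX_a=Y_ag\}$ lie in a space of dimension $n^2$, so their intersection is the intersection of at most $n^2$ of them. Hence $X\sim Y$ if and only if all corresponding subtuples of length $n^2$, with repetitions allowed, are conjugate. Applying $\mathcal T_0$ to all these subtuples and using Lemma 6 proves (a).

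For (b), suppose $p\neq2$ and $(P_n)$ holds. Apply the same terms to $(X,X^t)$, and use Proposition 8 with Lemmas 7(a) and 6. The negative assertions follow from Lemma 7(b) and Proposition 8. ∎

## 7. Proof of Theorem 5

Put $d=r+1$, and write $V=F^n=U\oplus W$. Here $U$ has basis $u_1,\dots,u_d$ and $\dim W\ge d^2$. Choose linear maps $\xi,\eta:F^d\otimes U\to W$ such that $\xi$ is injective and $\ker\eta$ is spanned by $\sum_ie_i\otimes u_i$.

For $a\in F^d$, define matrices $X_a,Y_a$ that vanish on $W$ and satisfy
$$X_au=\xi(a\otimes u),\qquad Y_au=\eta(a\otimes u)\qquad(u\in U).$$
Let $B=\{cI+X_a:c\in F,\ a\in F^d\}$, and define $\theta(cI+X_a)=cI+Y_a$. This is an embedding of $F$-algebras and of $\mathcal L$-structures. We show that $B$ is a substructure, and $\theta$ an embedding, for any expansion by equivariant symbols of arity at most $r$.

Any $r$ elements of $B$ lie in $B_H=\{cI+X_a:c\in F,\ a\in H\}$ for some hyperplane $H\subset F^d$. The tensor $\sum e_i\otimes u_i$ has rank $d$, so it is not in $H\otimes U$. Thus $\xi$ and $\eta$ are both injective on $H\otimes U$, and they differ there by an automorphism of $W$. So $\theta$ agrees on $B_H$ with an inner automorphism.

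It remains to show that an equivariant function takes tuples from $B_H$ into $B_H$. Its value $b$ at such a tuple commutes with every automorphism of the $B_H$-module
$$V=B_Hu_1\oplus\dots\oplus B_Hu_d\oplus W',$$
where each $B_Hu_j$ is free of rank one and $W'$ is a complement to $\xi(H\otimes U)$ in $W$.

For $v$ in a summand other than $B_Hu_j$, let $\nu_{j,v}$ be the module endomorphism that sends $u_j$ to $v$ and kills the other summands. It has square zero, so $1+\nu_{j,v}$ is an automorphism, and $b$ commutes with $\nu_{j,v}$.

The product $\nu_{2,u_1}\nu_{1,u_2}$ is the projection onto $B_Hu_1$. Hence $bu_1=b'u_1$ for some $b'\in B_H$. Every vector in every summand is the image of $u_1$ under a product of the maps $\nu_{j,v}$. So $b=b'$.

The tuples $(X_{e_i})$ and $(Y_{e_i})$ therefore have the same quantifier-free type. But the sums of their images have dimensions $d^2$ and $d^2-1$, and this difference is expressible in the ring language. So QE fails. ∎

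**Remark.** Ranks cannot replace $\chi$ in Theorem 4, despite [DKMV]. The ring $M_4(\mathbb C)$, expanded by the trace and the ranks of all block matrices, does not have QE.

To see this, take $c$ transcendental. Consider the two pairs $(E_{12}\otimes I_2,\ E_{12}\otimes T)$, where $T$ is either $cI_2$ or the $2\times2$ Jordan block with eigenvalue $c$. They generate isomorphic rings with the same integer traces. Corresponding block matrices over these rings come from one matrix over $\mathbb Q(c)$, through the two embeddings $\mathbb Q(c)\to M_2(\mathbb C)$ given by $c\mapsto T$. Both have twice the rank of that matrix. So the pairs have the same quantifier-free type. Yet only in the first pair is the second entry a central multiple of the first.

## References

[As] V. Astier, *Model completeness and quantifier elimination for (ordered) central simple algebras with involution*, arXiv:2503.03028.

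[BF] K. Bongartz, S. Friedland, *Complete invariants for simultaneous similarity*, arXiv:2601.00379.

[De] P. Deligne, *Catégories tannakiennes*, The Grothendieck Festschrift II, Birkhäuser, 1990.

[DKMV] H. Derksen, I. Klep, V. Makam, J. Volčič, *Ranks of linear matrix pencils separate simultaneous similarity orbits*, Adv. Math. 415 (2023), 108888.

[Il] M. Illmer, *Quantifier elimination and invariant theory: applications to quaternions, octonions, and other algebras*, arXiv:2602.21326.

[IN] M. Illmer, T. Netzer, *Constructive quantifier elimination with a focus on matrix rings*, arXiv:2503.18618.

[Ka] H. Kadish, *Polynomial bounds for invariant functions separating orbits*, arXiv:1005.3082.

[Kr] F. Krakowski, *Eigenwerte und Minimalpolynome symmetrischer Matrizen in kommutativen Körpern*, Comment. Math. Helv. 32 (1958).

[KT] I. Klep, M. Tressl, *A model theoretic perspective on matrix rings*, arXiv:1810.09024.

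[Me] E. Meir, *Descent, fields of invariants and generic forms via symmetric monoidal categories*, J. Pure Appl. Algebra 220 (2016).

[Pr] M. Prest, *Purity, Spectra and Localisation*, Cambridge University Press, 2009.
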